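\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\cA{\mathcal A}
\def\cP{\mathcal P}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Progressions of Piatetski-Shapiro primes]{A short proof of the Green-Tao theorem for Piatetski-Shapiro primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1/2<\gamma<1$, and let $\cA$ be a set of primes of the form $[n^{\frac1\gamma}]$ with
$$
\limsup_{x\to\infty}\frac{|\cA\cap[1,x]|}{x^\gamma/\log x}>0.
$$
We give a short proof that $\cA$ contains arbitrarily long arithmetic progressions.
\end{abstract}
\maketitle

\section{Introduction}

Green and Tao \cite{GT08} proved that every subset of the primes with positive relative upper density contains arbitrarily long arithmetic progressions. We are concerned with the same property for the much thinner set of Piatetski-Shapiro primes
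$$
\cP_\gamma=\{p\text{ prime}:\ p=[n^{\frac1\gamma}]\text{ for some }n\in\N\},\qquad 0<\gamma<1.
$$
For $\gamma>11/12$, Piatetski-Shapiro \cite{PS53} showed that $|\cP_\gamma\cap[1,x]|\sim x^\gamma/\log x$. Rivat and Wu \cite{RW01} obtained the lower bound
\begin{equation}\label{RW}
|\cP_\gamma\cap[1,x]|\gg\frac{x^\gamma}{\log x}\qquad\text{for }\ \frac{205}{243}<\gamma<1.
\end{equation}

Mirek \cite{Mi15} found three-term progressions in every relatively dense subset of $\cP_\gamma$ when $\gamma>71/72$. Progressions of any given length $m\geq3$ in such subsets were obtained by Li and Pan \cite{LP}, under the assumption
\begin{equation}\label{LPrange}
1-2^{-2^{m^24^m}}<\gamma<1.
\end{equation}
Recently Shao and Sun \cite{SS} refined that method and showed that $\cP_\gamma$ contains infinitely many $m$-term progressions when $1-2^{-Cm}<\gamma<1$, with $C$ an absolute constant. For $\gamma$ close enough to $1$ in terms of $m$, they also counted these progressions asymptotically.

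The purpose of this paper is to give a simpler proof of the theorem of Li and Pan. It works in a range of $\gamma$ which contains (\ref{LPrange}) and does not depend on $m$.

\begin{theorem}\label{main}
Let $m\geq3$ and $1/2<\gamma<1$. If $\cA\subseteq\cP_\gamma$ satisfies
\begin{equation}\label{dense}
\limsup_{x\to\infty}\frac{|\cA\cap[1,x]|}{x^\gamma/\log x}>0,
\end{equation}
then there are infinitely many non-trivial $m$-term arithmetic progressions in $\cA$.
\end{theorem}

Together with (\ref{RW}), this gives the following consequence.

\begin{corollary}
Let $205/243<\gamma<1$. Then $\cP_\gamma$, and each of its subsets of positive relative upper density, contains arbitrarily long arithmetic progressions.
\end{corollary}

We now describe the idea. Both \cite{LP} and \cite{SS} multiply the sieve weight of Green and Tao by a weight detecting the integers $[n^{\frac1\gamma}]$, and prove that the product is pseudorandom. Their main work is to bound exponential sums with phases $\sum_is_i(a_ix+b_i)^\gamma$, in which the terms may cancel one another. The number of terms grows with $m$, and this forces $\gamma$ towards $1$.

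We need neither the second weight nor these sums. By Dirichlet's approximation theorem, the integers $[n^{\frac1\gamma}]$ with $X<n\leq2X$ can be covered by $O(X/L)$ arithmetic progressions of length $L$, where $L$ is a small power of $X$. In such a progression, with common difference $q$, a set of primes without $m$-term progressions has only
\begin{equation}\label{local}
o\bigg(\frac{q}{\phi(q)}\cdot\frac{L}{\log L}\bigg)
\end{equation}
elements, however large $q$ is. The reason is that the Chinese remainder theorem moves the problem under a translate of the original weight of Green and Tao. Since $q/\phi(q)$ is bounded on average, adding up the bounds (\ref{local}) proves the theorem.

Apart from textbook facts, the proof of Theorem \ref{main} quotes two results: the relative Szemer\'edi theorem of Conlon, Fox and Zhao \cite{CFZ15}, and the Goldston-Y{\i}ld{\i}r{\i}m estimate of \cite{GT08}. Both are also quoted in \cite{LP}, and neither involves $\gamma$. The quasipolynomial bounds for Szemer\'edi's theorem announced in the preprint \cite{OAI} would give (\ref{local}) directly, but we make no use of them.

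The local linearity of $[n^c]$ for $1<c<2$ is a familiar tool. The closest application is due to Saito and Yoshida \cite{SY}, who deduced from Szemer\'edi's theorem that dense subsets of this sequence contain long progressions. Spiegelhofer \cite{Sp14} studied $[n^c]$ through approximating Beatty sequences, and M\"ullner and Spiegelhofer \cite{MS17} combined this with Farey approximations to the slope. Translating a sifted set by the Chinese remainder theorem is a classical device in the study of large gaps between primes; see for example \cite{Ra38}.

Section 2 recalls the transference principle, and Section 3 applies it to translates of the Green-Tao measure. The bound (\ref{local}) and the covering are the two lemmas of Section 4. They are combined in Section 5.

From now on $m\geq3$ is fixed, and a set of integers is called {\it $m$-free} if it contains no non-trivial $m$-term arithmetic progression. Implied constants, and the rates of decay in $o(\cdot)$, depend at most on $m$ and $\gamma$. The letter $p$ denotes a prime, $[x]$ is the largest integer not exceeding $x$, and $\phi$, $\mu$ are the functions of Euler and M\"obius.

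\section{Transference Principle}

Let $N$ be a large prime and $\Z_N=\Z/N\Z$. Let $\Psi$ be the family of the $2^{m-1}m$ linear forms
$$
\sum_{\substack{1\leq i\leq m\\ i\neq j}}(i-j)x_i^{(\omega_i)},\qquad 1\leq j\leq m,\quad \omega_i\in\{0,1\},
$$
in the $2m$ variables $\vec x=(x_1^{(0)},x_1^{(1)},\ldots,x_m^{(0)},x_m^{(1)})$. Different forms involve different sets of variables, so no two of them are proportional. A function $\nu:\Z_N\to[0,\infty)$ obeys the {\it $m$-linear forms condition} if, as $N\to\infty$,
\begin{equation}\label{LFC}
\frac1{N^{2m}}\sum_{\vec x\in\Z_N^{2m}}\prod_{i=1}^h\nu\big(\psi_i(\vec x)\big)=1+o(1)
\end{equation}
for every choice of distinct $\psi_1,\ldots,\psi_h\in\Psi$. We use the transference principle of Green and Tao in the following form.

\begin{theorem}[Conlon, Fox and Zhao {\cite[Theorem 2.4]{CFZ15}}]\label{CFZ}
For each $\delta>0$ there is $\eta=\eta(m,\delta)>0$ with the following property. If $\nu$ obeys the $m$-linear forms condition, $0\leq f\leq\nu$ and $\sum_{x\in\Z_N}f(x)\geq\delta N$, then
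\begin{equation}\label{count}
\sum_{x,y\in\Z_N}f(x)f(x+y)\cdots f\big(x+(m-1)y\big)\geq\eta N^2,
\end{equation}
provided that $N$ is large in terms of $m$, $\delta$ and the rate of convergence in (\ref{LFC}).
\end{theorem}

\section{Pseudorandom Measure}

Let $w=w(N)$ tend to infinity sufficiently slowly in terms of $m$, and put
$$
W=\prod_{p\leq w}p,\qquad R=N^{1/(2^{m+4}m)}.
$$
We may assume that $W\leq\log N$. The weight of Green and Tao is
$$
\varpi(n)=\frac{\phi(W)}{W\log R}\bigg(\sum_{\substack{d\mid Wn+1\\ 1\leq d\leq R}}\mu(d)\log\frac Rd\bigg)^2,\qquad n\in\Z.
$$
For the forms in $\Psi$, their Goldston-Y{\i}ld{\i}r{\i}m estimate reads as follows.

\begin{theorem}[Green and Tao {\cite[Proposition 9.5]{GT08}}]\label{GY}
Let $\psi_1,\ldots,\psi_h\in\Psi$ be distinct, let $b_1,\ldots,b_h\in\Z$, and let $B\subseteq\Z^{2m}$ be a product of intervals, each of length at least $R^{10h}$. Then, uniformly in $B$ and $b_1,\ldots,b_h$,
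\begin{equation}\label{GYe}
\frac1{|B|}\sum_{\vec x\in B}\prod_{i=1}^h\varpi\big(\psi_i(\vec x)+b_i\big)=1+o(1).
\end{equation}
\end{theorem}

It matters for us that \cite{GT08} places no restriction on the size of the $b_i$. They enter the proof there only through the proportion of $\vec x\in\Z_p^{2m}$ for which $p$ divides $W(\psi_i(\vec x)+b_i)+1$ for all $i$ in a given non-empty set. Whatever the $b_i$ are, this proportion is $0$ if $p\leq w$, while for $p>w$ it is $1/p$ for a single index and at most $1/p^2$ for two or more.

\begin{proposition}\label{sifted}
Let $t\in\Z$ and let $S\subseteq[0,N/2)$ be an $m$-free set of integers. Suppose that for every $n\in S$, the number $W(t+n)+1$ has no prime factor $p\leq R$. Then, uniformly in $t$ and $S$,
$$
|S|=o\bigg(\frac{W}{\phi(W)}\cdot\frac N{\log N}\bigg).
$$
\end{proposition}

\begin{proof}
Identify $\Z_N$ with $\{0,1,\ldots,N-1\}$ and put $\nu(n)=\varpi(t+n)$ on this set. We first check (\ref{LFC}), uniformly in $t$, by the subdivision argument of \cite[Proposition 9.8]{GT08}. Split $\{0,\ldots,N-1\}^{2m}$ into boxes whose sides have lengths between $\sqrt N$ and $3\sqrt N$. Theorem \ref{GY} applies to each box, because $R^{10h}\leq N^{5/16}$. We have
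$$
\nu\big(\psi_i(\vec x)\bmod N\big)=\varpi\big(\psi_i(\vec x)+t-k_iN\big),\qquad k_i=[\psi_i(\vec x)/N].
$$
On one box $\psi_i$ varies by $O(\sqrt N)$, so $k_i$ takes at most two values.

If all the $k_i$ are constant on a box, then the product in (\ref{LFC}) has mean $1+o(1)$ there, by (\ref{GYe}). On any other box it is bounded by a sum of at most $2^h$ products of the kind in (\ref{GYe}), so its mean is $O(1)$. At every point of a box of this second kind, some $\psi_i(\vec x)$ lies within $O(\sqrt N)$ of a multiple of $N$. Such points form a proportion $O(N^{-1/2})$ of $\Z_N^{2m}$, since each $\psi_i$ takes all values modulo $N$ equally often. This proves (\ref{LFC}).

Now let $f=\nu$ on $S$ and $f=0$ elsewhere. For $n\in S$ only $d=1$ contributes to $\varpi(t+n)$, so
$$
f(n)=\frac{\phi(W)}{W}\log R.
$$
If $n_1,n_2,n_3\in S$ and $N\mid n_1-2n_2+n_3$, then $n_1-2n_2+n_3=0$, as $S\subseteq[0,N/2)$. Hence a progression modulo $N$ lying in $S$ is also a progression in $\Z$. Since $S$ is $m$-free, only $y=0$ contributes to the sum in (\ref{count}), which is therefore at most $N(\log R)^m=o(N^2)$. So Theorem \ref{CFZ} forces
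$$
|S|\cdot\frac{\phi(W)}{W}\log R=\sum_{x\in\Z_N}f(x)=o(N).
$$
As $\log R\gg\log N$, the proposition follows.
\end{proof}

\section{Two auxiliary lemmas}

The first lemma carries Proposition \ref{sifted} over to an arbitrary progression.

\begin{lemma}\label{uniform}
Let $\cA$ be an $m$-free set of primes, and let $P=\{a+qj:\,0\leq j<L\}$, where $a\in\Z$ and $q\geq1$ is an integer. Then as $L\to\infty$, uniformly in $\cA$, $a$ and $q$,
$$
|\cA\cap P|=o\bigg(\frac q{\phi(q)}\cdot\frac L{\log L}\bigg).
$$
\end{lemma}

\begin{proof}
Choose a prime $N\in[\sqrt L,2\sqrt L]$, let $W$ and $R$ be as in Section 3, and put $Q=qW$. After discarding at most $2\sqrt L$ elements, we may assume that all primes in $\cA$ exceed $N$. In particular they exceed $W$ and $R$.

We first show that for every $b\in\Z$, the $m$-free set $S=\{0\leq n<N/2:\,b+Qn\in\cA\}$ satisfies
\begin{equation}\label{short}
|S|=o\bigg(\frac Q{\phi(Q)}\cdot\frac N{\log N}\bigg).
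\end{equation}
Using the Chinese remainder theorem, we choose an integer $t$ by prescribing its residue modulo each prime $p\leq R$. If $p\nmid Q$, we take the solution of $Q(Wt+1)\equiv Wb\pmod p$. Then for all $n\in S$,
$$
Q\big(W(t+n)+1\big)\equiv W(b+Qn)\not\equiv0\pmod p.
$$
For the primes $p\mid Q$, we choose the residues uniformly and independently at random. Such a prime divides $W(t+n)+1$ with probability $0$ if $p\mid W$, and with probability $1/p$ otherwise. So for each $n\in S$, the probability that $W(t+n)+1$ has no prime factor $p\leq R$ is at least
$$
\prod_{p\mid Q,\ p\nmid W}\bigg(1-\frac1p\bigg)=\frac{\phi(Q)}Q\cdot\frac W{\phi(W)}.
$$
Hence for some $t$, at least this proportion of the elements of $S$ have that property. Applying Proposition \ref{sifted} to these elements gives (\ref{short}).

Now if $a+qj\in\cA$, then $a+qj$ is coprime to $W$. This confines $j$ to at most
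$$
W\prod_{p\mid W,\ p\nmid q}\bigg(1-\frac1p\bigg)=\frac{\phi(Q)}{\phi(q)}
$$
residue classes modulo $W$. Since $WN\leq L$ for large $L$, the terms of $P$ with $j$ in one class are covered by $O(L/(WN))$ progressions of the form $\{b+Qn:\,0\leq n<N/2\}$. Therefore, by (\ref{short}),
\[
|\cA\cap P|=o\bigg(\frac{\phi(Q)}{\phi(q)}\cdot\frac L{WN}\cdot\frac Q{\phi(Q)}\cdot\frac N{\log N}\bigg)=o\bigg(\frac q{\phi(q)}\cdot\frac L{\log L}\bigg).\qedhere
\]
\end{proof}

The second lemma contains all that we need to know about the Piatetski-Shapiro sequence.

\begin{lemma}\label{cover}
Let $1/2<\gamma<1$ and $c=1/\gamma$. Let $X$ be large and put $L=[X^{(2-c)/4}]$. Then the set $\{[n^c]:\,X<n\leq2X\}$ can be covered by $L$-term arithmetic progressions of integers $P_1,\ldots,P_K$, whose common differences $q_1,\ldots,q_K\geq1$ satisfy
$$
\sum_{i=1}^K\frac{q_i}{\phi(q_i)}\ll\frac XL.
$$
\end{lemma}

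\begin{proof}
Let $g(x)=x^c$. Since $1<c<2$, on $(X,2X]$ we have
$$
1<g'(x)\leq4X^{c-1},\qquad X^{c-2}\ll g''(x)\leq2X^{c-2}.
$$
By Dirichlet's approximation theorem, $(X,2X]$ is the union of the sets
$$
I_{r,q}=\{x\in(X,2X]:\ |rg'(x)-q|\leq1/L\},
$$
where $r,q$ run over the integers with $1\leq r\leq L$ and $1\leq q\leq5rX^{c-1}$. By the lower bound for $g''$, each $I_{r,q}$ is an interval, possibly empty, of length $O(X^{2-c}/(rL))$.

Cut the integers of $I_{r,q}$ into blocks of $rL$ consecutive integers, the last block being possibly shorter, and split each block into residue classes modulo $r$. Since $r^2L^2\leq L^4\leq X^{2-c}$, the number of pieces is
$$
\ll r\bigg(\frac{X^{2-c}}{r^2L^2}+1\bigg)\ll\frac{X^{2-c}}{rL^2}.
$$
If $n$ is the least element of a piece, then every element of that piece has the form $n+jr$ with $0\leq j<L$, and Taylor's formula gives
$$
|g(n+jr)-g(n)-jq|\leq j\,|rg'(n)-q|+(jr)^2X^{c-2}\leq2.
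$$
Thus $[g(n+jr)]-[g(n)]-jq\in\{0,\pm1,\pm2\}$. So the values of $[g]$ on the piece lie in five $L$-term progressions with common difference $q$. Let $P_1,\ldots,P_K$ be all the progressions obtained in this way.

Finally, for any $Y\geq1$,
$$
\sum_{q\leq Y}\frac q{\phi(q)}=\sum_{q\leq Y}\sum_{d\mid q}\frac{\mu(d)^2}{\phi(d)}\leq Y\prod_p\bigg(1+\frac1{p(p-1)}\bigg)\ll Y.
$$
Consequently
\[
\sum_{i=1}^K\frac{q_i}{\phi(q_i)}\ll\sum_{r\leq L}\frac{X^{2-c}}{rL^2}\sum_{q\leq5rX^{c-1}}\frac q{\phi(q)}\ll\sum_{r\leq L}\frac X{L^2}=\frac XL.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that $\cA$ contains only finitely many non-trivial $m$-term progressions. Removing finitely many elements does not affect (\ref{dense}), so we may assume that $\cA$ is $m$-free. Put $c=1/\gamma$, and for large $X$ let $L$ and $P_1,\ldots,P_K$ be given by Lemma \ref{cover}. The map $n\mapsto[n^c]$ is injective and $\log L\gg\log X$. Hence Lemma \ref{uniform} yields
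\begin{equation}\label{dyadic}
\begin{aligned}
|\{X<n\leq2X:\,[n^c]\in\cA\}|&\leq\sum_{i=1}^K|\cA\cap P_i|\\
&=o\bigg(\frac L{\log L}\sum_{i=1}^K\frac{q_i}{\phi(q_i)}\bigg)=o\bigg(\frac X{\log X}\bigg).
\end{aligned}
\end{equation}
Every element of $\cA\cap[1,x]$ equals $[n^c]$ for some $n\leq y$, where $y=(x+1)^\gamma$. Summing (\ref{dyadic}) over those $X=y/2,\,y/4,\ldots$ which are at least $\sqrt y$, and counting the remaining $n$ trivially, we get
$$
|\cA\cap[1,x]|=O(\sqrt y)+o\bigg(\frac y{\log y}\bigg)=o\bigg(\frac{x^\gamma}{\log x}\bigg).
$$
This contradicts (\ref{dense}), and the theorem is proved.\qed

\end{document}
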